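\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sch}{\mathrm{Sch}}

\begin{document}

\title{Geometric Bounds on Black Hole Shadows without Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of a spherical black hole is fixed by a circular photon orbit, and under the usual energy conditions its area is at most $27\pi M^2$. A static black hole without symmetry need not have such an orbit. In this work, the orbit is replaced by a surface of least area in the optical geometry, and one quarter of that area is shown to bound the shadow area averaged over viewing directions. Using only the strong energy condition, we then prove that the mean shadow area is at most $32\pi M^2$ for every static, asymptotically flat spacetime with any number of nondegenerate horizons. We obtain the sharp bound $27\pi M^2$, with equality only for a Schwarzschild exterior, when a family of weighted minimal surfaces is outward minimizing. This extra condition is verified in spherical symmetry and for all small deformations of the Schwarzschild exterior. Both bounds extend to the capture of massive particles of any speed.
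\end{abstract}

\maketitle

\textbf{Background and Introduction:}
The Event Horizon Telescope has made the size of a black hole shadow an observable quantity \cite{EHT}. It is therefore important to know how large a shadow general relativity allows for a given mass $M$.

Optical geometry is well suited to this question. For spherical metrics with $g_{tt}=f(r)=-1/g_{rr}$, Qiao and Li \cite{QL} located circular photon orbits by the vanishing of the geodesic curvature $\kappa_g$. They read off stability from the Gauss curvature $\mathcal K$ and obtained the shadow radius $r/\sqrt f$ on the unstable orbit. The method has since been extended to general spherical metrics, massive particles and equatorial light rings of rotating spacetimes \cite{Qiao,CHN,QLXG}. In spherical symmetry the shadow is also known to be set by the sphere of least optical area \cite{BV,VLOP}. All of these results rest on a conserved angular momentum.

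Upper bounds were developed in Refs.~\cite{Hod,CGP,LL}. Yang and L\"u \cite{YL} proved that the shadow area is at most $27\pi M^2$ in spherical symmetry, under the weak and strong energy conditions. For general static black holes they conjectured that the optical area of the outermost photon sphere is at most $108\pi M^2$. Their supporting variational argument presupposes a photon sphere and a global null foliation. Recent work on such bounds \cite{Vert,FS} remains spherical. We know of no proven upper bound, with any constant, on the shadow of a general static black hole.

In this work, no spatial symmetry and no photon sphere are assumed. Theorem 1 bounds the mean shadow area $\bar\sigma$ by an optical area. Theorem 2 gives $\bar\sigma\le32\pi M^2$ for all static black holes with nondegenerate horizons that obey the strong energy condition. Theorem 3 lowers this to the sharp value $27\pi M^2$ under one more geometric condition, which we have not been able to remove. Its proof, which varies the power of the lapse in the optical area, is the main new idea.

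\textbf{Optical Geometry of Static Spacetime:}
We set $G=c=1$ and consider
\begin{equation}
d\tau^2=N^2dt^2-g_{ij}dx^idx^j .
\end{equation}
The slice $(X,g)$ is a smooth, connected, orientable, complete three-manifold with one end and a compact nonempty boundary $\partial X$. The lapse $N$ is smooth, with $0<N<1$ in the interior. In the end,
\begin{equation}
g_{ij}=\delta_{ij}+O(|x|^{-1}),\quad N=1-\frac{M}{|x|}+O(|x|^{-2}),
\label{AF}
\end{equation}
and these expansions may be differentiated twice. Thus $M>0$ is the Komar mass, which is the mass measured by distant orbits.

We call $\partial X$ a \emph{horizon} if it is minimal and $N=0$, $\nabla N\ne0$ on it. It may have many components. We also allow $\partial X$ to be the surface of an opaque \emph{core} with $N>0$, inside which nothing is assumed. Cutting out a core can only enlarge the shadow. Matter in $X$ is taken to be transparent.

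An \emph{enclosing surface} is a smooth closed surface $\Sigma$ in the interior of $X$, possibly disconnected, such that $\Sigma\cup\partial X$ bounds a compact region $E$. Its outward normal $\nu$, mean curvature $H$ and area $|\Sigma|$ refer to $g$. It is \emph{outward minimizing} if no enclosing surface whose region contains $E$ has smaller area. In that case $H\ge0$ and the exterior $X\setminus E$ is connected.

The strong energy condition (SEC) says that the spacetime Ricci tensor is nonnegative on causal vectors. Applied to the static direction and to null directions, it gives
\begin{equation}
\Delta N\ge0,\qquad Q:=N\Ric-\nabla^2N+(\Delta N)g\ge0 .
\label{SEC}
\end{equation}
For a horizon, $N<1$ is then automatic. By the divergence theorem, every enclosing surface satisfies
\begin{equation}
\int_\Sigma\partial_\nu N\,dA=4\pi M-\int_{X\setminus E}\Delta N\,dV\le4\pi M .
\label{flux}
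\end{equation}

A particle with speed $v\in(0,1]$ at infinity follows a geodesic of the Jacobi metric \cite{Gibbons}
\begin{equation}
h=w_v\,g,\qquad w_v=\frac{N^{-2}-1+v^2}{v^2}.
\end{equation}
For $v=1$ this is the optical metric $g^{\rm OP}=N^{-2}g$.

\textbf{Optical Area and Black Hole Shadow:}
Call a direction at $x$ \emph{captured} if its $h$-geodesic does not escape to infinity. Let $\Omega(x)$ be the solid angle of the captured directions. For light, this is the dark part of the sky of a static observer illuminated from infinity. With $S_R=\{|x|=R\}$, define
\begin{equation}
\bar\sigma(v)=\lim_{R\to\infty}\frac1{4\pi}\int_{S_R}\Omega\,dA,\qquad\bar\sigma=\bar\sigma(1).
\label{sigma}
\end{equation}
This is the shadow area $R^2\Omega$, or the capture cross section, averaged over directions.

\begin{quote}
\textbf{Theorem 1 (Area bound):}
The limit (\ref{sigma}) exists, and every enclosing surface satisfies
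\begin{equation}
\bar\sigma(v)\le\frac14\int_\Sigma w_v\,dA .
\label{areabound}
\end{equation}
Equality requires $\Sigma$ to be totally geodesic in $h$. For light, $\Sigma$ is then a photon surface \cite{CVE}.
\end{quote}

No energy condition is needed here. The proof adapts the flux argument of transition state theory \cite{Wigner}.

\emph{Proof.} By Liouville's theorem, the geodesic flow preserves the flux measure $\cos\theta\,d\omega\,dA_h$ on unit vectors crossing a surface. Here $\theta$ is the angle to the normal and $d\omega$ is solid angle.

By Eq.~(\ref{AF}), unit speed geodesics satisfy $\ddot x=O(|x|^{-2})$. Hence $(|x|^2)^{\cdot\cdot}\ge1$ outside a large sphere $S_{R_0}$, which we take to surround $\Sigma$. A geodesic leaving $S_{R_0}$ therefore escapes monotonically, with $|x|^2\ge R_0^2+s^2/2$ after length $s$. It follows that the flux $\Phi$ of captured vectors through $S_R$ is the same for all $R\ge R_0$. Along such a geodesic $(x\times\dot x)^{\cdot}=O(|x|^{-1})$, so $|x\times\dot x|=O(\log|x|)$. Captured directions on $S_R$ thus have $\theta=O(R^{-1}\log R)$ uniformly. The limit (\ref{sigma}) exists and equals $\Phi/4\pi$.

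A captured geodesic that enters $S_{R_0}$ and never meets $\Sigma$ stays in the compact region between them. In length $s$, these geodesics sweep out a phase space volume equal to $s$ times their flux. The available volume is finite, so their flux is zero. Geodesics tangent to $\Sigma$ also have zero flux, since they fill a four-dimensional subset of the five-dimensional unit tangent bundle.

Send every remaining captured vector to its first crossing of $\Sigma$. This map is injective and preserves flux. The total inward flux through $\Sigma$ is $\pi\int_\Sigma w_v\,dA$, which proves Eq.~(\ref{areabound}).

If equality holds, $\Sigma$ minimizes the $h$-area, so its second fundamental form in $h$ is traceless. If this form is nonzero somewhere, some tangent geodesic lies inside $E$ on both sides of the point of tangency. Nearby geodesics then leave $E$ and re-enter it. The re-entry vectors form an open set and are not first crossings, so the inequality is strict. \hfill$\square$

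\textbf{Weighted Areas:}
The optical area is the case $p=2$ of the family
\begin{equation}
A(p)=\inf_\Sigma\int_\Sigma N^{-p}\,dA,\qquad p\ge2,
\end{equation}
with the infimum over enclosing surfaces. For Schwarzschild, the minimizer is the sphere $r=r_p$, where
\begin{equation}
r_p=\frac{p+4}{2}M,\qquad A_{\Sch}(p)=4\pi r_p^2\Big(\frac{p+4}{p}\Big)^{p/2}.
\label{ASch}
\end{equation}
In particular, $A_{\Sch}(2)=108\pi M^2$.

The family controls every speed. Given $v$, choose $p\in[2,4)$ with $v^2=(8-2p)/p^2$, and put $s=(p+4)/p$. The convex function $t^{p/2}$ lies above its tangent at $t=s$. Taking $t=N^{-2}$ gives
\begin{equation}
N^{-2}-1+v^2\le\frac2p\,s^{1-p/2}N^{-p}.
\end{equation}
Theorem 1 now yields
\begin{equation}
\frac{\bar\sigma(v)}{\sigma_{\Sch}(v)}\le\frac{A(p)}{A_{\Sch}(p)},\quad
\sigma_{\Sch}(v)=\frac{\pi M^2(p+4)^3}{4(4-p)} .
\label{reduce}
\end{equation}
Here $\sigma_{\Sch}(v)$ is exactly the Schwarzschild cross section $\pi\min_r r^2w_v$, whose minimum lies at $r_p$. It equals $27\pi M^2$ for light and behaves as $16\pi M^2/v^2$ for slow particles.

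\textbf{Universal Bound on the Shadow:}
We use an isoperimetric inequality of Borghini and Fogagnolo (Theorem A of Ref.~\cite{BF} and its corollary for asymptotically flat ends). Suppose that $Q\ge0$ and that $\partial X$ is a horizon of total area $4\pi r_H^2$. Then an enclosing surface of area $4\pi a^2$ satisfies
\begin{equation}
\int_EN\,dV\le\frac{4\pi}{3}\big(a^3-r_H^3\big).
\label{iso}
\end{equation}
A disconnected $E$ is covered by joining its components with thin tubes.

\begin{quote}
\textbf{Theorem 2 (Universal bound):}
If $\partial X$ is a horizon and the SEC holds, then
\begin{equation}
\bar\sigma\le32\pi M^2,\qquad\bar\sigma(v)\le\tfrac{32}{27}\,\sigma_{\Sch}(v).
\label{univ}
\end{equation}
Moreover, with $\beta=\bar\sigma/(4\pi M^2)$,
\begin{equation}
\frac{2M}{r_H}\ge\int_0^1\max\{1,\beta^2x^2(1-x)^4\}\,dx .
\label{refined}
\end{equation}
\end{quote}

\emph{Proof.} We apply the classical symmetrization method \cite{PS} to the level sets of $N$. Write $A(p)=4\pi b^2$. Define a nondecreasing function $\rho(c)$, with $\rho(0)=r_H$, by
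\begin{equation}
\int_{N<c}N\,dV=\frac{4\pi}3\big(\rho^3-r_H^3\big).
\end{equation}
By Sard's theorem, almost every $c\in(0,1)$ is a regular value. The level set $\{N=c\}$ is then an enclosing surface, of area $4\pi a^2$ say. Equation (\ref{iso}) and the definition of $A(p)$ give
\begin{equation}
a\ge\rho,\qquad a^2\ge b^2c^{\,p}.
\label{twolower}
\end{equation}
The coarea formula gives $4\pi\rho^2\rho'=c\int_{N=c}|\nabla N|^{-1}dA$. Also $\int_{N=c}|\nabla N|\,dA\le4\pi M$ by Eq.~(\ref{flux}). The Cauchy--Schwarz inequality therefore implies
\begin{equation}
\rho^2\rho'\ge c\,a^4/M .
\label{ode}
\end{equation}

The increment of a nondecreasing function is at least the integral of its derivative. Insert the first bound of Eq.~(\ref{twolower}) into Eq.~(\ref{ode}) and integrate $(-1/\rho)'$ from $c$ to $1$. Then insert the second bound and integrate $(\rho^3)'$ from $0$ to $c$. With $x=c^2$, the results are
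\begin{equation}
\rho\le\frac{2M}{1-x},\qquad\rho^3\ge\frac{3b^4x^{p+1}}{2(p+1)M}.
\label{rho}
\end{equation}
Comparing them at $x=(p+1)/(p+4)$ gives
\begin{equation}
\frac{A(p)}{A_{\Sch}(p)}\le\frac{16}{9}\Big(\frac p{p+1}\Big)^{p/2}\le\frac{32}{27}\qquad(p\ge2).
\end{equation}
Together with Eq.~(\ref{reduce}), this proves Eq.~(\ref{univ}).

For Eq.~(\ref{refined}), take $p=2$, so that $b^2\ge\bar\sigma/\pi$. Equation (\ref{ode}) reads $-d(2M/\rho)/dx\ge(a/\rho)^4$. Equations (\ref{twolower}) and (\ref{rho}) give $(a/\rho)^2\ge\max\{1,\beta x(1-x)^2\}$. Integration over $0<x<1$ completes the proof. \hfill$\square$

The shadow radius $\sqrt{\bar\sigma/\pi}$ thus never exceeds $4\sqrt2M$, which is within $9\%$ of the Schwarzschild value. Schwarzschild saturates Eq.~(\ref{refined}). Since $\max x(1-x)^2=4/27$, that inequality also forces any excess of $\bar\sigma$ over $27\pi M^2$ to vanish as $r_H/2M\to1$.

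\textbf{Sharp Bound on the Shadow:}
To reach the sharp constant, we work with the minimizers of $A(p)$ in place of level sets. We assume the following.
\begin{quote}
\textbf{Condition (O):}
For almost every $p>2$, the infimum $A(p)$ is attained on an outward minimizing enclosing surface $\Sigma_p$.
\end{quote}
The surfaces may have any topology and may jump as $p$ varies. The supplemental material proves that (O) holds for every spherical black hole obeying the SEC. It also holds, outside a suitable core, for every spacetime close to Schwarzschild in the region $r\ge5M/2$, whatever lies inside that region.

\begin{quote}
\textbf{Theorem 3 (Sharp bound):}
Let $\partial X$ be a horizon or a core, and assume the SEC and (O). Then $A(p)\le A_{\Sch}(p)$ for all $p\ge2$. Consequently,
\begin{equation}
\bar\sigma\le27\pi M^2,\qquad\bar\sigma(v)\le\sigma_{\Sch}(v).
\label{sharp}
\end{equation}
If $\bar\sigma=27\pi M^2$, a neighborhood of infinity is isometric to the whole region $r>3M$ of Schwarzschild spacetime.
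\end{quote}

The geometric input is a Minkowski inequality.
\begin{quote}
\textbf{Lemma:}
Assume the SEC. If $\Sigma$ is outward minimizing, $\partial_\nu N\ge0$ on $\Sigma$, and $|\Sigma|=4\pi a^2$, then
\begin{equation}
8\pi a\le16\pi M+\int_\Sigma NH\,dA .
\label{mink}
\end{equation}
\end{quote}
The underlying monotonicity under inverse mean curvature flow is due to Brendle, Hung and Wang \cite{BHW}. In vacuum, Eq.~(\ref{mink}) is known from Refs.~\cite{Wei,McC,HW}. We need it with matter, and give a full proof in the supplemental material.

\emph{Proof of Theorem 3.} The first variation of the weighted area vanishes on $\Sigma_p$, so
\begin{equation}
NH=p\,\partial_\nu N .
\label{EL}
\end{equation}
Since $H\ge0$, the Lemma applies. With Eq.~(\ref{flux}) it gives $8\pi a\le16\pi M+4\pi pM$, that is,
\begin{equation}
|\Sigma_p|\le4\pi r_p^2 .
\label{proper}
\end{equation}

This controls the proper area, whereas we need the weighted area. Put $y(p)=\log A(p)$, with areas measured in units of $M^2$. Since $N<1$, the function $y$ is nondecreasing, hence differentiable almost everywhere. Fix a point of differentiability at which $\Sigma_p$ exists. The function $q\mapsto\log\int_{\Sigma_p}N^{-q}dA$ lies above $y$ and touches it at $q=p$, so their derivatives agree there:
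\begin{equation}
p\,y'(p)=\frac1{A(p)}\int_{\Sigma_p}N^{-p}\log N^{-p}\,dA .
\end{equation}
Jensen's inequality for $t\log t$ bounds the right side below by $\log(A(p)/|\Sigma_p|)$. Therefore
\begin{equation}
p\,y'-y\ge-\log|\Sigma_p|\ge-\log(4\pi r_p^2).
\label{key}
\end{equation}

By Eq.~(\ref{ASch}), $y_{\Sch}=\log A_{\Sch}$ satisfies Eq.~(\ref{key}) with equality throughout. Hence
\begin{equation}
D(p)=\frac{y(p)-y_{\Sch}(p)}{p}
\end{equation}
has $D'\ge0$ almost everywhere. The singular part of $dy$ is nonnegative because $y$ is nondecreasing. So $D$ is nondecreasing. (This way of integrating an entropy inequality is familiar from Herbst's argument \cite{Ledoux}.)

On the sphere $S_{pM}$, the weight $N^{-p}$ stays bounded as $p\to\infty$. Thus $A(p)=O(p^2)$, and $D(p)\to0$. A nondecreasing function with limit zero is nonpositive, so $A(p)\le A_{\Sch}(p)$. Equation (\ref{sharp}) follows from Eq.~(\ref{reduce}). The equality case is treated in the supplemental material. \hfill$\square$

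\begin{table*}
\caption{The spherical theory and the results of this work. WEC is the weak energy condition.}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{lll}
 & Spherical symmetry \cite{QL,BV,VLOP,YL} & No spatial symmetry\\ \hline
Basic object & circle with $\kappa_g=0$ and $\mathcal K<0$ & enclosing surface of least optical area\\
Shadow area & $\pi\min r^2/N^2$ & $\bar\sigma\le A(2)/4$\\
Bound by the mass & $27\pi M^2$ (WEC and SEC) & $32\pi M^2$ (SEC); $27\pi M^2$ (SEC and (O))\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\textbf{Relation to the Spherical Approach:}
A spherical optical metric has the form $d\ell^2+\mathcal R(\ell)^2d\Omega^2$, with $\mathcal R=r/N$. On its equatorial plane, $\kappa_g=\mathcal R'/\mathcal R$ and $\mathcal K=-\mathcal R''/\mathcal R$. The conditions $\kappa_g=0$ and $\mathcal K<0$ of Ref.~\cite{QL} therefore say that the optical area $4\pi\mathcal R^2$ has a nondegenerate local minimum. At the global minimum, Theorem 1 is an equality and returns the shadow radius $r/N$. Theorem 3 then recovers the bound of Ref.~\cite{YL} without the weak energy condition. Table \ref{table1} compares the two settings.

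\textbf{Summary and Prospects:}
Surfaces of least optical area control the shadow of a static black hole when no circular orbit is available. Under the SEC, the mean shadow area is at most $32\pi M^2$ for any number and shape of nondegenerate horizons. With (O) it is at most $27\pi M^2$, and Schwarzschild has the largest mean capture cross section at every speed.

Some questions remain open. We have not proved the constant $27$ without (O), which enters through the area estimate (\ref{proper}). Our bounds concern the average over directions and the least optical area. They do not bound a single view, nor do they settle the full chain of inequalities conjectured in Ref.~\cite{YL}. Finally, rotation spoils the inequalities (\ref{SEC}), so stationary black holes require a further idea.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

The first part proves the Lemma. The second treats equality in Theorem 3. The third verifies Condition (O) in the cases stated in the main text.

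\section{1. Minkowski Inequality in the Presence of Matter}

Let $\Sigma$ be as in the Lemma, and let $U=X\setminus E$. We use the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. It is a proper, locally Lipschitz function $u\ge0$ on $\overline U$, vanishing on $\Sigma$, with the following properties.
\begin{enumerate}
\item[(i)] Along a sequence $\epsilon\to0$, $u$ is the locally uniform limit on $\overline U$ of smooth functions $u_\epsilon$. These are defined on domains exhausting $\overline U$, vanish on $\Sigma$, and solve $\dv(\nabla u_\epsilon/W)=W$, where $W=(|\nabla u_\epsilon|^2+\epsilon^2)^{1/2}$ (Sec.~3 of \cite{HI}).
\item[(ii)] For $t>0$, the set $E_t=E\cup\{u<t\}$ is outward minimizing. Because $\Sigma$ is outward minimizing, the outer boundary of $E_t$ has area $e^t|\Sigma|$ (Property 1.4 and Lemma 1.6 of \cite{HI}).
\item[(iii)] There are constants $c_R\to\infty$ such that $u(Rz)-c_R\to2\log|z|$ locally uniformly on $\mathbb R^3\setminus\{0\}$ as $R\to\infty$ (Lemma 7.1 of \cite{HI}).
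\end{enumerate}

\emph{Step 1: a divergence inequality.} Define
\begin{equation}
T=\frac{\nabla u_\epsilon}{W},\qquad P=I-T\otimes T,\qquad
\eta=\frac{\epsilon^2}{W^2}\,T\cdot\nabla W=\epsilon^2-\epsilon^2\dv\frac TW .
\label{eta}
\end{equation}
Then $|T|<1$, and $P$ is positive with eigenvalues $1,1,\epsilon^2/W^2$. Direct differentiation gives $\nabla W=\nabla^2u_\epsilon\,T$, $\nabla T=P\nabla^2u_\epsilon/W$ and $\nabla_TT=P\nabla W/W$.

The endomorphism $\nabla T$ is similar to the symmetric matrix $B=P^{1/2}\nabla^2u_\epsilon P^{1/2}/W$. We have $\tr B=W$ and $\tr(BP)=W-\eta/W$. Expanding $|B-WP/2|^2\ge0$ and using $W\ge\epsilon$ gives
\begin{equation}
\tr\big[(\nabla T)^2\big]=|B|^2\ge\tfrac12W^2-\eta-\tfrac14\epsilon^2 .
\end{equation}
Consider the vector field
\begin{equation}
J=N\,(WT-\nabla_TT)-P\nabla N .
\end{equation}
The Ricci identity gives $\dv(\nabla_TT)=|B|^2+T\cdot\nabla W+\Ric(T,T)$. Using this and then Eq.~(\ref{SEC}), we find
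\begin{align}
\dv J&=N\big(W^2-|B|^2\big)+2\nabla u_\epsilon\cdot\nabla N-Q(T,T)-(1-|T|^2)\Delta N\nonumber\\
&\le\tfrac12N|\nabla u_\epsilon|^2+2\nabla u_\epsilon\cdot\nabla N+N\eta+\tfrac34N\epsilon^2,
\label{divJ}\\
J\cdot\nabla u_\epsilon&=N|\nabla u_\epsilon|^2-N\eta-\frac{\epsilon^2}{W}\,T\cdot\nabla N .
\label{Jdu}
\end{align}
On $\Sigma$ we have $T=\lambda\nu$ with $|\lambda|<1$. Hence $(WT-\nabla_TT)\cdot\nu=\lambda\dv_\Sigma T=\lambda^2H$. Since $H\ge0$ and $\partial_\nu N\ge0$,
\begin{equation}
J\cdot\nu=\lambda^2NH-(1-\lambda^2)\,\partial_\nu N\le NH\quad\text{on }\Sigma .
\label{Jnu}
\end{equation}

\emph{Step 2: integration.} Let $\chi$ be smooth and nonincreasing, equal to $1$ for $t\le0$ and to $0$ for large $t$. Put $\varphi(t)=e^{-t/2}\chi(t)$ and $\Psi(t)=\int_t^\infty\varphi$. Since $u$ is proper, we can fix a bounded region $U'\subset U$ with inner boundary $\Sigma$ such that, for all small $\epsilon$, $\varphi(u_\epsilon)$ vanishes near its outer boundary.

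Apply the divergence theorem to $\varphi(u_\epsilon)J$ on $U'$, and use Eqs.~(\ref{divJ})--(\ref{Jnu}). The terms containing $\eta$ have the form $\int_{U'}F(u_\epsilon)N\eta\,dV$, with $F$ smooth. They are $O(\epsilon)$: integrate the last expression in Eq.~(\ref{eta}) by parts, and use $\epsilon^2/W\le\epsilon$ and $|\nabla u_\epsilon|\le W$. The other terms containing $\epsilon$ explicitly are also $O(\epsilon)$. We obtain
\begin{equation}
\int_{U'}(-\chi')(u_\epsilon)\,e^{-u_\epsilon/2}N|\nabla u_\epsilon|^2dV
\le\int_\Sigma NH\,dA+2\int_{U'}\varphi(u_\epsilon)\nabla u_\epsilon\cdot\nabla N\,dV+O(\epsilon).
\label{integrated}
\end{equation}
One more integration by parts gives
\begin{equation}
\int_{U'}\varphi(u_\epsilon)\nabla u_\epsilon\cdot\nabla N\,dV
=\Psi(0)\int_\Sigma\partial_\nu N\,dA+\int_{U'}\Psi(u_\epsilon)\Delta N\,dV .
\end{equation}
We have $0\le\Psi\le2$ on $[0,\infty)$, and both $\partial_\nu N$ and $\Delta N$ are nonnegative. By Eq.~(\ref{flux}), the limit of the right side is at most $8\pi M$.

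The left side of Eq.~(\ref{integrated}) is $\int N|\nabla G(u_\epsilon)|^2dV$, where $G'=(-\chi'e^{-t/2})^{1/2}$. This Dirichlet integral is lower semicontinuous under uniform convergence. Letting $\epsilon\to0$, we conclude that
\begin{equation}
\int_U(-\chi')(u)\,e^{-u/2}N|\nabla u|^2dV\le\int_\Sigma NH\,dA+16\pi M .
\label{weak}
\end{equation}

\emph{Step 3: the limit at infinity.} Take $\chi(t)=\chi_0(t-c_R)$, where $\chi_0$ decreases smoothly from $1$ to $0$ on $[0,1]$. Restrict the integral in Eq.~(\ref{weak}) to $R/2<|x|<2R$ and set $x=Rz$. By (iii), Eq.~(\ref{AF}) and lower semicontinuity, the integral is at least $Re^{-c_R/2}(I-o(1))$, where
\begin{equation}
I=\int_{\mathbb R^3}(-\chi_0')(2\log|z|)\,\frac1{|z|}\,\frac4{|z|^2}\,d^3z=8\pi .
\end{equation}
Fix $\delta>0$. Applying (iii) on successive dyadic shells shows that $E_{c_R}$ lies inside $S_{(1+\delta)R}$ for large $R$. By (ii),
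\begin{equation}
4\pi a^2e^{c_R}\le|S_{(1+\delta)R}|=4\pi(1+\delta)^2R^2\,(1+o(1)).
\end{equation}
Hence $\liminf Re^{-c_R/2}\ge a$, and Eq.~(\ref{mink}) follows. \hfill$\square$

\section{2. Equality in the Sharp Bound}

Suppose that $\bar\sigma=27\pi M^2$ in Theorem 3. Then $D(2)=0$, so $D\equiv0$. Both inequalities in Eq.~(\ref{key}) are therefore equalities for almost every $p>2$. Call these values good.

For good $p$, equality in Jensen's inequality makes $N$ constant on $\Sigma_p$. Since $|\Sigma_p|=4\pi r_p^2$ and $A(p)=A_{\Sch}(p)$, this constant satisfies $N^2=p/(p+4)$. Equality in Eq.~(\ref{proper}) forces equality in Eq.~(\ref{flux}), so $N$ is harmonic on the exterior $U_p$ of $\Sigma_p$.

Fix a good $p$. By the strong maximum principle, $N^2>q/(q+4)$ on $U_q$ for each good $q$. For good $q>p$, the connected set $U_q$ thus avoids $\Sigma_p$, and $\overline{U_q}\subset U_p$. The maximum principle between the two surfaces shows that $\Sigma_q$ is the full level set $N^2=q/(q+4)$ in $U_p$. Equation (\ref{EL}) then gives the mean curvature of the level sets,
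\begin{equation}
H=\frac{4N|\nabla N|}{1-N^2}.
\end{equation}
Good values are dense, so this holds wherever $\nabla N\ne0$ in $U_p$.

Harmonicity gives $\partial_\nu|\nabla N|=-H|\nabla N|$, with $\nu=\nabla N/|\nabla N|$. Hence $|\nabla N|/(1-N^2)^2$ is constant along gradient lines. An ascending line through a noncritical point cannot approach a critical point, so it runs to infinity. There Eq.~(\ref{AF}) fixes the constant as $1/(4M)$. The set $\{\nabla N\ne0\}$ is therefore both open and closed in $U_p$, and equals $U_p$.

Put $r=2M/(1-N^2)$. Then $|\nabla r|=N$, $|\nabla N|=M/r^2$ and $H=2N/r$. The level sets are thus parallel. Let $k$ be their second fundamental form. The inequality $Q(\nu,\nu)\ge0$ gives $\Ric(\nu,\nu)\ge-2M/r^3$, and the Riccati equation yields
\begin{equation}
|k|^2=-\partial_\nu H-\Ric(\nu,\nu)\le\frac{2N^2}{r^2}=\frac{H^2}{2}.
\end{equation}
So the level sets are umbilic, and $g=N^{-2}dr^2+r^2\gamma$ with $\gamma$ independent of $r$. The sectional curvature tangent to them is $(K_\gamma-N^2)/r^2$, which must be $O(r^{-3})$. Hence $K_\gamma=1$, and $\gamma$ is the unit sphere. Thus $U_p$ is the Schwarzschild region $r>r_p$. Letting $p\downarrow2$ completes the proof. \hfill$\square$

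\section{3. Spacetimes Satisfying Condition (O)}

\emph{Spherical black holes.} Let $g=ds^2+r(s)^2d\Omega^2$ and $N=N(s)$, with a horizon boundary and the SEC. Every radial line crosses every enclosing surface, so $A(p)=4\pi\min r^2N^{-p}$. The minimum is attained on an interior sphere, since $r^2N^{-p}$ diverges at both ends. Moreover,
\begin{equation}
0\le Q(\partial_s,\partial_s)=-\frac{2N^2}{r}\Big(\frac{r'}{N}\Big)' .
\end{equation}
As $r\to\infty$ at infinity, this forces $r'>0$ everywhere. Radial projection then shows that every sphere is outward minimizing. Hence (O) holds.

\emph{A foliation criterion.} Suppose that $X$ is smoothly foliated by surfaces $\Gamma_q$, $q\ge2$, moving outward from $\Gamma_2=\partial X$. Suppose also that $NH=q\,\partial_\nu N>0$ on $\Gamma_q$. The unit normal field of the foliation satisfies, on $\Gamma_q$,
\begin{equation}
\dv\nu=H>0,\qquad\dv(N^{-p}\nu)=(q-p)\,N^{-p-1}\partial_\nu N .
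\end{equation}
The second expression is negative inside $\Gamma_p$ and positive outside. The divergence theorem applied to $N^{-p}\nu$ shows that $\Gamma_p$ attains $A(p)$ for $p>2$. Applied to $\nu$, it shows that $\Gamma_p$ is outward minimizing. Hence (O) holds, with no smallness assumption.

\emph{Deformations of Schwarzschild.} Use Cartesian coordinates with $|x|$ equal to the Schwarzschild radial coordinate $r$. Suppose that for $r\ge5M/2$ and $0\le j\le4$,
\begin{equation}
|\partial^j(g-g_{\Sch})|\le\varepsilon\,r^{-j},\qquad
|\partial^j\log(N/N_{\Sch})|\le\varepsilon M\,r^{-1-j}.
\label{close}
\end{equation}
We claim that the foliation exists when $\varepsilon$ is below an absolute constant.

For each $p\ge2$, rescale lengths by $r_p$ and work on the shell $0.9\le|x|/r_p\le1.1$. Since $pM/r_p\le2$, the rescaled pair $(g,\,p\log N)$ is $O(\varepsilon)$-close in $C^4$ to its Schwarzschild counterpart, uniformly in $p$. These counterparts lie in a compact family parametrized by $M/r_p\in[0,1/3]$. On Schwarzschild spheres, before rescaling,
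\begin{equation}
H-p\,\partial_\nu\log N=\frac{2(r-r_p)}{r^2N}.
\end{equation}
After rescaling, the linearization of this operator at $r=r_p$, acting on normal displacements, is $-\Delta_{S^2}+2$ for every $p$. It is invertible from $C^{2,\alpha}$ to $C^\alpha$. The implicit function theorem gives radial graphs $\Gamma_p$ solving Eq.~(\ref{EL}). They depend smoothly on $p$, and after rescaling they are $O(\varepsilon)$-close in $C^{2,\alpha}$ to the unit sphere. In particular, $\partial_\nu N>0$ on them.

Let $\xi$ be the normal speed of $\Gamma_p$ with respect to $p$. Differentiating Eq.~(\ref{EL}) gives $L\xi=\partial_\nu\log N>0$. After rescaling, $L$ is an elliptic operator whose coefficients are $O(\varepsilon)$-close to those of $-\Delta_{S^2}+2$. The maximum principle gives $\xi>0$. The surfaces $\Gamma_p$ therefore foliate the exterior of $\Gamma_2$, which proves the claim.

Now take the interior of $\Gamma_2$ as the core. Theorem 3 gives the sharp bounds (\ref{sharp}) for every static spacetime that satisfies Eqs.~(\ref{AF}) and (\ref{close}), with $\varepsilon$ small, and obeys the SEC in $r\ge5M/2$. No assumption is needed in $r<5M/2$. \hfill$\square$

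\end{document}
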